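\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathsf{E}}
\newcommand{\mse}{\mathsf{MSE}}
\newcommand{\pw}{\mathsf{PW}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\jj}{\mathrm{j}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Over-the-Air Computation Systems: Optimality Among All Codes and Exact Scaling Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In over-the-air computation (AirComp), a receiver estimates the sum of the signals of $K$ sensors from their noisy superposition. Liu, Zang, Li and Vucetic found the best linear scaling policy for a single-antenna receiver and showed that its average mean-squared error (MSE) per sensor is $O(K^{-1/2})$ under Rayleigh fading. In this paper, we allow nonlinear codes of any blocklength and $N$ receive antennas. We show that a single convex program gives the exact optimum for Gaussian signals at matched bandwidth, on every real channel and on every complex channel with $N\le2$ or $K\le8$. In particular, the policy of Liu et al.\ is then optimal among all codes. The range is sharp: the formula fails on a complex channel with $N=3$ and $K=9$. For arbitrary bounded real signals, one per channel use, the same program gives the optimum up to an additive constant that is independent of $K$, the channel coefficients and the power. Under Rayleigh fading, the optimal MSE per sensor decays as $K^{-N/(N+1)}$, with a constant that we determine, whereas receive beamforming remains at $K^{-1/2}$. We also prove that the policy of Liu et al.\ is energy-efficient, which they observed numerically.
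\end{abstract}

\section{Introduction}
Many sensing and learning tasks need only the sum of the data held by a large number of devices. AirComp lets the devices transmit together, so that the multiple-access channel (MAC) performs the addition.

\subsection{What Limits AirComp?}
In the usual design, each sensor scales its sample and the receiver scales its observation. A large receive gain amplifies the noise, while a small one leaves the sensors in deep fades under-represented. Optimizing the scalings balances these two errors. It does not tell us whether the remaining error is a property of the channel, or whether quantization, lattice codes or nonlinear decoding could remove it. This is the question studied here.

\subsection{Previous Work}
The optimal single-antenna scaling policy was found by Liu et al.~\cite[Theorem~1]{Liu} and, independently, by Cao et al.~\cite{Cao}. The weakest sensors use full power and the others invert their channels. With several antennas, receive beamforming is a non-convex problem, which has been treated by semidefinite relaxation~\cite{Chen} and by global optimization~\cite{Fang}. All of these works optimize within a class of linear policies.

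Among general codes, uncoded transmission is known to be optimal for a sum of independent Gaussian signals when the gains are equal~\cite{Nazer}. It is also optimal for a symmetric Gaussian sensor network~\cite{Gastpar}, and Tian et al.~\cite{Tian} give more general sufficient matching conditions. For differences of correlated signals, lattice codes can do better~\cite{Sound}. The recent multi-antenna converse of Dong et al.~\cite{Dong} concerns degrees of freedom. We know of no earlier converse that meets the policy of~\cite{Liu,Cao} for arbitrary gains, or that determines the multi-antenna optimum.

Our achievability proof combines known ideas. Orthogonal designs are due to~\cite{Alamouti,Tarokh}. Space-time line codes already provide receive diversity for AirComp~\cite{Joung,Lee}, and Wu et al.~\cite{Wu} used the Alamouti code to realize rank-two solutions of a semidefinite relaxation in multicasting. The main new ingredient is the converse.

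\subsection{Contributions and Paper Organization}
The results are expressed through the value $D$ of the convex program~\eqref{D} below.

$\bullet$ For Gaussian signals at matched bandwidth, every code has MSE at least $D$. For signals in $[-v,v]$ and any bandwidth, every code has MSE at least $D-57v^2N$. Linear block codes attain $D$ for real data, and for complex data if $N\le2$ or $K\le8$ (Theorem~\ref{th:main}).

$\bullet$ For complex data with $N=3$ and $K=9$, we give a channel on which no sequence of codes approaches $D$ (Theorem~\ref{th:gap}).

$\bullet$ Under Rayleigh fading, we find the exact leading terms of the optimal MSE, of the MSE of optimal beamforming, and of the power consumed by the policy of~\cite{Liu} (Theorem~\ref{th:scale} and Propositions~\ref{pr:beam} and~\ref{pr:power}).

Sec.~II gives the model. Secs.~III, IV and V present these three groups of results, and Sec.~VI concludes. The longer proofs are in the appendices.

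Notations: $|\cdot|$ is the Euclidean norm, $(a)_+=\max\{a,0\}$ and $\jj=\sqrt{-1}$. For random vectors in $\R^n$, $\langle a,b\rangle=\frac1n\E[a^\top b]$ and $\|a\|^2=\langle a,a\rangle$. Information is in nats. The relation $f\sim g$ means $f/g\to1$.

\section{System Model}
Let $\F$ be $\R$ or $\C$. Sensor $k$ holds a block $x_k\in\R^n$. All $nK$ samples are independent, with zero mean and unit variance. The signals are \emph{Gaussian} if all samples are normal. They are \emph{bounded} if all samples lie in $[-v,v]$, as in~\cite{Liu}; their laws are otherwise arbitrary and may differ.

In a \emph{code}, sensor $k$ maps $x_k$, possibly using private randomness, to $u_k\in\F^m$ with $\E|u_k|^2\le nP$. The receiver observes the $N\times m$ matrix
\[
Y=\sum_{k=1}^K h_ku_k^\top+\sigma Z,
\]
where the real coordinates of $Z$ are independent standard normal variables. The vectors $h_k\in\F^N$ are known to all nodes. We take them to be nonzero, since a disconnected sensor just adds $1$ to the optimum. The receiver outputs any function $r=r(Y)\in\R^n$, and
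\[
\mse=\Big\|r-\sum_{k}x_k\Big\|^2 .
\]
The code has \emph{bandwidth} $\beta$ if $m\dim_\R\F\le\beta n$. Let $\mse^\star_\beta$ be the infimum of the MSE over all such codes and all $n$. Matched bandwidth, $\beta=1$, covers real data on a real channel and complex data on a complex channel. One real sample per complex channel use corresponds to $\beta=2$.

After rescaling, we may assume that
\[
Y=\sum_k g_ku_k^\top+Z,\qquad \E|u_k|^2\le n,\qquad g_k=\sqrt P\,h_k/\sigma .
\]
Write $\gamma_k=|g_k|^2$ and $e_k=g_k/|g_k|$.

A \emph{scaling policy} multiplies each sample by $b_k$, with $|b_k|\le1$, and combines the antennas with a vector $a$. For real data the receiver keeps the real part. The best such policy has MSE
\begin{equation}\label{D1}
D_1=\min_{a\in\F^N}\ \sum_k\big(1-|a^Hg_k|\big)_+^2+|a|^2 .
\end{equation}
For $N=1$, this is the problem solved in~\cite[Theorem~1]{Liu}. Replacing $aa^H$ by a positive semidefinite matrix over $\F$ gives the convex program
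\begin{equation}\label{D}
D=\min_{Q\succeq0}\ \sum_k\Big(1-\sqrt{g_k^HQg_k}\Big)_+^2+\tr Q .
\end{equation}
Clearly $D\le D_1$, with equality if $N=1$.

\begin{remark}
On scaling policies, our power constraint is the constraint of the optimization problem in~\cite{Liu}. There it is derived from a peak limit $v^2P$. If only that peak limit is imposed on a nonlinear code with $m=n$, our lower bounds apply with $v^2P$ in place of $P$.
\end{remark}

\section{Computation-Optimal AirComp Codes}
\subsection{Lower Bounds for Arbitrary Codes}
Call $c_1,\dots,c_K\ge0$ \emph{admissible} if $\sum_kc_ke_ke_k^H\preceq I$. Admissible weights satisfy $c_k\le1$ and $\sum_kc_k\le N$. We will charge a share $c_k$ of the noise in the estimate to sensor $k$.

\begin{lemma}[Duality]\label{le:dual}
$D$ is the maximum of $\sum_k c_k/(c_k+\gamma_k)$ over admissible weights.
\end{lemma}
\begin{proof}
Put $\lambda_k=c_k/\gamma_k$ and $t_k=g_k^HQg_k$. For $\lambda,t\ge0$,
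\[
(1-\sqrt t)_+^2\ge\frac{\lambda}{1+\lambda}-\lambda t,
\]
with equality if $t>0$ and $\lambda=(t^{-1/2}-1)_+$. Thus the objective in~\eqref{D} is at least $\sum_k\lambda_k/(1+\lambda_k)+\tr(GQ)$, where $G=I-\sum_k\lambda_kg_kg_k^H$. Admissibility means $G\succeq0$, which gives one inequality.

A minimizer $Q$ exists by coercivity. It has all $t_k>0$, since otherwise adding $\epsilon I$ would gain order $\sqrt\epsilon$ at cost $N\epsilon$. With $\lambda_k=(t_k^{-1/2}-1)_+$, the gradient of the objective at $Q$ is $G$. Optimality gives $G\succeq0$ and $\tr(GQ)=0$, so equality is attained.
\end{proof}

Let $z_k=(e_k^HZ)^\top$ be the noise in the direction of sensor $k$. The next lemma is the known linearized form of the Gaussian Brascamp--Lieb inequality (see~\cite{Courtade}).

\begin{lemma}\label{le:BL}
If the weights are admissible and $\varphi$ is a zero-mean square-integrable function of $Z$, then $\sum_kc_k\|\E[\varphi|z_k]\|^2\le\|\varphi\|^2$.
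\end{lemma}
\begin{proof}
View $Z$ as a real Gaussian vector. The maps $\Pi_k:Z\mapsto e_ke_k^HZ$ are orthogonal projections with $\sum_kc_k\Pi_k\preceq I$. Identify the Hermite polynomials of degree $\ell\ge1$ with symmetric $\ell$-tensors. On them, $\E[\cdot|z_k]$ acts as $\Pi_k^{\otimes\ell}\preceq\Pi_k\otimes I^{\otimes(\ell-1)}$. Multiply by $c_k$ and sum over $k$ and $\ell$.
\end{proof}

Fix a code with finite MSE. Subtracting the mean of $r$ cannot increase the MSE, so assume $\E r=0$. Define
\[
\varphi=\E[r|Z],\quad \varphi_k=\E[r|z_k],\quad \psi_k=\E[r|x_k,u_k,z_k],\quad f_k=\psi_k-\varphi_k .
\]
Then $\varphi_k$ has zero mean and is independent of $x_k$, and $\E[f_k|z_k]=0$. A decomposition of Hoeffding type now reduces the network to $K$ single-sensor problems.

\begin{lemma}[Decoupling]\label{le:dec}
The vector $\psi_k$ is a function of $y_k=\sqrt{\gamma_k}\,u_k+z_k$. For admissible weights,
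\[
\mse\ge\sum_kJ_k,\qquad J_k\triangleq\|x_k-f_k\|^2+c_k\|\varphi_k\|^2 .
\]
\end{lemma}
\begin{proof}
The matrix $Y-e_ky_k^\top=\sum_{i\ne k}g_iu_i^\top+(I-e_ke_k^H)Z$ is independent of $(x_k,u_k,z_k)$. Averaging $r(Y)$ over it proves the first claim.

Let $\mathcal H_0$ be the space of square-integrable functions of $Z$. Let $\mathcal H_k$ be the space of square-integrable functions of $(x_k,u_k,z_k)$ with zero mean given $z_k$. Given $Z$, elements of $\mathcal H_1,\dots,\mathcal H_K$ are independent and have zero mean. Hence $\mathcal H_0,\dots,\mathcal H_K$ are mutually orthogonal. The error $\sum_ix_i-r$ has projection $-\varphi$ on $\mathcal H_0$ and $x_k-f_k$ on $\mathcal H_k$. Apply Bessel's inequality and Lemma~\ref{le:BL}.
\end{proof}

The capacity of the Gaussian channel gives
\begin{equation}\label{cap}
I(x_k;\psi_k)\le I(x_k;y_k)\le\frac{\beta n}2\ln\Big(1+\frac{\gamma_k}\beta\Big)\le\frac{n\gamma_k}2 .
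\end{equation}
We drop the index $k$ in the next two lemmas.

\begin{lemma}[Gaussian signals]\label{le:gauss}
Let $x$ be standard normal, $\delta>0$, and let $\psi$ be any square-integrable vector with $I(x;\psi)\le\frac n2\ln(1+\delta)$. Then
\begin{equation}\label{rd}
\|\psi-sx\|^2\ge s^2/\delta,\qquad s=\langle x,\psi\rangle .
\end{equation}
If $\psi$ is the vector of Lemma~\ref{le:dec}, then $J\ge c/(c+\delta)$.
\end{lemma}
\begin{proof}
For $\psi\ne0$, the Gaussian rate-distortion bound gives
\[
1-s^2/\|\psi\|^2=\min_\alpha\|x-\alpha\psi\|^2\ge1/(1+\delta),
\]
which rearranges to~\eqref{rd}. The case $\psi=0$ is trivial. The vectors $x$, $f-sx$ and $\varphi$ are mutually orthogonal, so
\begin{equation}\label{J}
J=(1-s)^2+(1-c)\|f-sx\|^2+c\|\psi-sx\|^2\ge(1-s)^2+\frac{cs^2}\delta\ge\frac c{c+\delta}.
\end{equation}
\end{proof}

For other laws, \eqref{rd} can fail by a large factor, because sparse signals are easier to describe than Gaussian ones. However, a small $J$ forces $\psi$ to be close to a multiple of $x$ plus independent noise. This recovers the Gaussian bound, up to an error proportional to $c$.

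\begin{lemma}[Bounded signals]\label{le:bdd}
For bounded signals and any bandwidth, $J\ge c/(c+\gamma)-57v^2c$.
\end{lemma}
\begin{proof}
See Appendix A.
\end{proof}

\subsection{Codes That Attain the Bound}
\begin{lemma}\label{le:ach}
A linear code has $\mse=D$, whatever the signal laws, in each of these cases:
\begin{enumerate}
\item[(i)] $\F=\R$ and $\beta\ge1$;
\item[(ii)] $\F=\C$ and $\beta\ge2$;
\item[(iii)] $\F=\C$, $\beta\ge1$, and either $N\le2$ or $K\le8$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a minimizer $Q=AA^H$ of least rank $d$, where $A$ has $d$ orthogonal columns. Put $a_k=A^Hg_k$. Then $|a_k|^2=g_k^HQg_k>0$. Suppose that we have real-linear maps $T_1,\dots,T_d:\F^m\to\R^n$ such that the real matrices $T(a)$ defined by $T(a)u=\sum_iT_i(a_iu)$ satisfy
\begin{equation}\label{design}
T(a)T(a)^\top=|a|^2I_n\qquad\text{for all }a\in\F^d .
\end{equation}
Sensor $k$ sends
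\[
u_k=\frac{T(a_k)^\top x_k}{|a_k|\max\{1,|a_k|\}},
\]
so that $|u_k|\le|x_k|$. The receiver applies $T_i$ to row $i$ of $A^HY$ and adds the results. The noises in these rows are independent. Hence $r$ equals $\sum_k\min\{1,|a_k|\}x_k$ plus noise of covariance $(\tr Q)I_n$, and $\mse=D$.

It remains to recall the designs~\cite{Alamouti,Tarokh}. Let $S_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $S_2=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. The matrices $\Gamma_i=S_2^{\otimes(i-1)}\otimes S_1\otimes I_2^{\otimes(p-i)}$, $1\le i\le p$, are symmetric, square to $I$, and anticommute.

In case (i), take $p=d$, $m=n=2^p$ and $T_i=\Gamma_i$.

In case (ii), take $p=2d$, $m=n=2^p$ and $T_iu=(\Gamma_{2i-1}\Re u+\Gamma_{2i}\Im u)/\sqrt2$. Put $\Gamma(a)=\sum_i(\Re a_i\,\Gamma_{2i-1}+\Im a_i\,\Gamma_{2i})$. Then $\Gamma(a)^2=|a|^2I$ and $T(a)=[\Gamma(a)\ \ \Gamma(\jj a)]/\sqrt2$, which gives~\eqref{design}.

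In case (iii), we first show that $d^2\le K$. Otherwise some nonzero Hermitian $B$ satisfies $a_k^HBa_k=0$ for all $k$. The matrices $A(I+\epsilon B)A^H$ then give the same sum in~\eqref{D}, and optimality forces them to have the same trace. Moving $\epsilon$ until $I+\epsilon B$ first becomes singular lowers the rank, a contradiction. (This is the usual rank reduction for semidefinite programs.) Thus $d\le2$. Take $m=2$, $n=4$ and, padding $a$ with a zero if $d=1$,
\[
T(a)u=\big(a_1u_1+\overline{a_2u_2},\ a_1u_2-\overline{a_2u_1}\big).
\]
This is a square real matrix with $|T(a)u|=|a||u|$, so~\eqref{design} holds.
\end{proof}

\subsection{The Optimal Computation MSE}
\begin{theorem}[Optimality among all codes]\label{th:main}
For all $K$, $N$, $P$, $\sigma$ and all channel vectors,
\begin{align*}
\mse_1^\star&\ge D&&\text{for Gaussian signals},\\
\mse_\beta^\star&\ge D-N/2&&\text{for Gaussian signals and every }\beta,\\
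\mse_\beta^\star&\ge D-57v^2N&&\text{for bounded signals and every }\beta .
\end{align*}
In cases (i)--(iii), $\mse^\star_\beta\le D$. In particular, $\mse_1^\star=D$ for Gaussian signals on every real channel, and on every complex channel with $N\le2$ or $K\le8$.
\end{theorem}
\begin{proof}
Use Lemma~\ref{le:dec} with the maximizing weights of Lemma~\ref{le:dual}. By~\eqref{cap}, Lemma~\ref{le:gauss} applies with $\delta=\gamma_k$ when $\beta=1$. This proves the first bound. For any $\beta$ it applies with $\delta=e^{\gamma_k}-1$, and
\[
\frac c{c+\gamma}-\frac c{c+e^\gamma-1}\le c\Big(\frac1\gamma-\frac1{e^\gamma-1}\Big)\le\frac c2 .
\]
Since $\sum_kc_k\le N$, the second bound follows. Lemma~\ref{le:bdd} gives the third in the same way. The upper bound is Lemma~\ref{le:ach}.
\end{proof}

Since $D=D_1$ for one antenna, we obtain the following strengthening of~\cite[Theorem~1]{Liu}.

\begin{corollary}
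Let $N=1$. For Gaussian signals at matched bandwidth, no code of any blocklength has smaller MSE than the policy of~\cite{Liu,Cao}. With unlimited bandwidth, no code improves on it by more than $1/2$ for Gaussian signals, or by more than $57v^2$ for bounded signals.
\end{corollary}

\begin{remark}
As a bound valid for all $\beta$, the gap $v^2N$ is optimal up to a factor $O(\ln v)$ for $v\ge2$. Let each sample equal $\pm v$ with probability $1/(2v^2)$ each, and $0$ otherwise. Its entropy is $H=O(v^{-2}\ln v)$. Give each antenna its own $L$ sensors, with $\gamma_k=3H$. For large $\beta$, each sensor has capacity above $H$ per sample under time division, so lossless coding gives $\mse_\beta^\star=0$. But $D=NL/(1+3HL)\to N/(3H)$ as $L\to\infty$.
\end{remark}

\section{Real Data versus Complex Data}
It is natural to conjecture that $\mse_1^\star=D$ for Gaussian signals on all complex channels. Our construction stops because square complex orthogonal designs of rate one do not exist for three antennas~\cite{Tarokh}. That fact alone does not exclude nonlinear codes, or limits of long codes. The next theorem excludes both, so neither threshold in case (iii) can be raised.

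\begin{theorem}\label{th:gap}
There is a constant $\eta>0$ such that, for every integer $L\ge1$, some complex channel with $N=3$ and $K=9L$ has $D=9L/2$ and, for Gaussian signals, $\mse^\star_1\ge(1+\eta)D$.
\end{theorem}
\begin{proof}
See Appendix B.
\end{proof}

\section{Ergodic Performance of AirComp: Exact Scaling Laws}
Now let $h_k$ be independent $\mathcal{CN}(0,I_N)$ vectors, constant during a block. As in~\cite{Liu}, the code may depend on the channel, and the power constraint holds for each realization. We fix $N$ and $\rho=P/\sigma^2$, and let $K\to\infty$. Put
\[
t=\Big(\frac{(2N+1)(N+1)!}{\rho K}\Big)^{1/(N+1)},\qquad \mu_K=\frac{N+1}{\rho t}.
\]

\subsection{Average Computation MSE}
\begin{theorem}\label{th:scale}
Let the signals be Gaussian, or bounded with $v$ fixed. Let $\beta\ge2$, or let $\beta\ge1$ and $N\le2$. Then $\E[\mse_\beta^\star]=\mu_K+O(\sqrt{\mu_K})$, uniformly in $\beta$. Hence
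\[
\frac{\E[\mse^\star_\beta]}K\sim\frac{N+1}{\big((2N+1)(N+1)!\big)^{1/(N+1)}}\,(\rho K)^{-N/(N+1)} .
\]
For $N=1$, the right side is $\sqrt{2/(3\rho K)}$.
\end{theorem}
\begin{proof}
By Theorem~\ref{th:main}, it suffices to estimate $\E D$. Let $\omega_k=|h_k|/\sqrt t$. The density of $|h_k|^2$ is $u^{N-1}e^{-u}/(N-1)!$. Integrating over $[0,t]$ with $e^{-u}\le1$ gives
\begin{equation}\label{mom}
K\E(1-\omega_k)_+^2\le\frac1{\rho t},\qquad K\E\big[\omega_k(1-\omega_k)_+\big]\le\frac N{\rho t},\qquad K\E(1-\omega_k)_+\le\mu_K .
\end{equation}
Each left side is also at least $e^{-t}$ times the right side. The choice $Q=I/(\rho t)$ gives $\E D\le\mu_K$.

For the lower bound, take $c_k=\rho t\,\omega_k(1-\omega_k)_+\le\rho t/4$. Then $c_k/(c_k+\gamma_k)=(1-\omega_k)_+$. Let $W=\sum_k(1-\omega_k)_+$ and $M=\sum_kc_ke_ke_k^H$. Isotropy and~\eqref{mom} give $\E M\preceq I$. The Frobenius norm $\Delta$ of $M-\E M$ satisfies
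\[
\E\Delta^2\le\sum_k\E c_k^2\le N\rho t/4 .
\]
The weights $c_k/(1+\Delta)$ are admissible, so $D\ge W/(1+\Delta)\ge W-W\Delta$. Also $\E W\ge(1-t)\mu_K$ and $\E W^2\le\mu_K^2+\mu_K$. By the Cauchy--Schwarz inequality,
\[
\E D\ge\mu_K-\frac{N+1}\rho-\frac12\sqrt{N(N+1)(\mu_K+1)} .\qedhere
\]
\end{proof}

The multi-antenna method of~\cite{Liu} searches for a good vector $a$ in~\eqref{D1}. Even an exact search gains nothing over one antenna, to first order.

\begin{proposition}\label{pr:beam}
For every fixed $N$, $\E[D_1]/K\sim\sqrt{2/(3\rho K)}$.
\end{proposition}
\begin{proof}
See Appendix C.
\end{proof}

\subsection{Average Power Consumption}
Let $\pw$ be the total transmit power of the sensors, in the original units. A policy is called energy-efficient in~\cite{Liu} if $\E[\pw]/K\to0$. For the optimal policy, this property was supported there by simulation.

\begin{proposition}\label{pr:power}
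For $N=1$, the policy of~\cite[Theorem~1]{Liu} is energy-efficient, with
\[
\frac{\E[\pw]}K\sim P\sqrt{\frac3{2\rho K}}\,\ln K .
\]
\end{proposition}
\begin{proof}
See Appendix C.
\end{proof}

\section{Concluding Remarks}
The convex relaxation~\eqref{D} of the scaling problem is a limit on all AirComp codes. It is exact for real Gaussian data at matched bandwidth, and exact up to an additive constant for bounded real data. In a large fading network with a fixed energy per sample, nonlinear coding and additional bandwidth do not change the leading term of the MSE for real data. Additional antennas improve its exponent, but scaling policies cannot obtain this gain.

Two questions remain open. One is the optimum for complex data at matched bandwidth when $N\ge3$ and $K\ge9$, where Theorem~\ref{th:gap} shows that a different formula is needed. The other is the sharp constant when nonlinear encoders are limited only in amplitude.

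\section*{Appendix A: Proof of Lemma~\ref{le:bdd}}
Note that $v\ge1$. Put $\theta=c+\gamma$, $w=c/\theta$ and $s=1-w=\gamma/\theta$. If $v^2\theta>1/32$, then $w\le32v^2c$ and there is nothing to prove. So assume $v^2\theta\le1/32$. Write $f=sx+\zeta$.

\emph{Step 1: a test function.} Let $X$ be one sample of $x$, and let $b=\E X^3/3$, so that $|b|\le v/3$. For real $\alpha$, define
\[
p(\alpha)=\sqrt{1+b\alpha+v^2\alpha^2},\qquad \Theta(\alpha)=\alpha/p(\alpha).
\]
With $q=1+b\alpha/2$, we have $p^2=q^2+(v^2-b^2/4)\alpha^2$. It follows that
\[
p^2\ge\tfrac{35}{36}\max\{1,v^2\alpha^2\},\qquad|q|\le p,\qquad|p'|\le v,\qquad0\le p''\le v^2/p^3 .
\]
Differentiation gives
\[
\Theta'=\frac q{p^3},\qquad\Theta''=\frac b{2p^3}-\frac{3qp'}{p^4},\qquad\Theta'''=-\frac{3bp'+3qp''}{p^4}+\frac{12q(p')^2}{p^5}.
\]
Therefore
\begin{equation}\label{der}
\Theta'(0)=1,\qquad|\Theta''|\le4v,\qquad|\Theta'''|\le18v^2 .
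\end{equation}

Let $\tau=\Theta(\alpha)$. Then $|v\tau|\le1.02$, $|\tau|\le1.02|\alpha|$ and $|\tau-\alpha|\le1.02v\alpha^2$. We have $\E|X|^i\le v^{i-2}$ for $i\ge2$, and $\sum_{i\ge4}1.02^{i-4}/i!\le1/18$. Hence, for every real $\alpha$,
\begin{equation}\label{mgf}
\E e^{\Theta(\alpha)X}\le1+\frac{\tau^2}2\Big(1+b\tau+\frac{v^2\tau^2}9\Big)\le1+\frac{\tau^2p^2}2\le e^{\alpha^2/2}.
\end{equation}

\emph{Step 2: one coordinate.} In this step, $\varphi$, $\zeta$ and $\psi$ denote the coordinates that correspond to $X$. Apply the Donsker--Varadhan inequality to the law of $X$ given $\psi$. By~\eqref{mgf},
\begin{equation}\label{DV}
2I(X;\psi)\ge2\E[X\Theta(\theta\psi)]-\theta^2\E\psi^2 .
\end{equation}
Since $sX+\zeta$ is orthogonal to $\varphi$, we have $\E\psi^2\le\E\varphi^2+2+2\E\zeta^2$.

Put $V=\varphi+sX$, so that $\psi=V+\zeta$. By~\eqref{der},
\[
|\Theta(\theta\psi)-\Theta(\theta V)-\theta\zeta|\le4v\theta^2|V||\zeta|+2v\theta^2\zeta^2 .
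\]
Also $\E(XV)^2\le\E\varphi^2+v^2$, and $4v\theta^2|XV||\zeta|\le16v^2\theta^3(XV)^2+\theta\zeta^2/4$. Thus
\[
\E[X\Theta(\theta\psi)]\ge\E[X\Theta(\theta V)]+\theta\E[X\zeta]-16v^2\theta^3(\E\varphi^2+v^2)-\Big(\frac\theta4+2v^2\theta^2\Big)\E\zeta^2 .
\]
Next expand $\Theta$ about $\theta\varphi$, and then $\Theta'$ about $0$. Since $\varphi$ is independent of $X$ and has zero mean,
\[
\E[X\Theta(\theta V)]\ge\theta s\,\E\Theta'(\theta\varphi)-2v^2\theta^2\ge\theta s-9v^2\theta^3\E\varphi^2-2v^2\theta^2 .
\]
Insert these bounds in~\eqref{DV}, and use $v\ge1$ and $v^2\theta\le1/32$. This gives
\[
2I(X;\psi)\ge2\theta s+2\theta\E[X\zeta]-\theta\E\zeta^2-\theta^2(1+50v^2\theta)\E\varphi^2-7v^2\theta^2 .
\]

\emph{Step 3: averaging.} The samples of $x$ are independent. By~\eqref{cap}, the average of the left side over the $n$ coordinates is therefore at most $\gamma=\theta s$. Averaging and multiplying by $w/\theta$ yields
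\[
ws\le-2w\langle x,\zeta\rangle+w\|\zeta\|^2+c(1+50v^2\theta)\|\varphi\|^2+7v^2c .
\]
Add $w^2$ to both sides. Since $\|x-f\|^2=w^2-2w\langle x,\zeta\rangle+\|\zeta\|^2$ and $w\le1$,
\[
w\le J+50v^2\theta c\|\varphi\|^2+7v^2c .
\]
If $J\ge w$, we are done. Otherwise $\theta c\|\varphi\|^2\le\theta w=c$, and so $w\le J+57v^2c$.\hfill$\square$

\section*{Appendix B: Proof of Theorem~\ref{th:gap}}
Let $\omega=e^{2\pi\jj/3}$. Let $e_1,\dots,e_9$ be the cyclic shifts of $(0,1,-\omega^i)^\top/\sqrt2$, $i=0,1,2$ (the Hesse configuration). Taking discrete Fourier transforms in $i$ shows three facts:
\begin{itemize}
\item $\sum_ke_ke_k^H=3I$;
\item the matrices $e_ke_k^H$ span the Hermitian matrices;
\item the matrices $e_ke_k^\top$ span the complex symmetric matrices.
\end{itemize}
Take $\gamma_k=1/3$. The weights $c_k=1/3$ and the matrix $Q=\frac34I$ show that $D=9/2$.

Suppose that a sequence of codes of bandwidth $1$ has $\mse\to9/2$. By concatenating and padding, we may assume $n=2m$. Each $J_k$ is at least $1/2$, so each tends to $1/2$. By~\eqref{J},
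\begin{equation}\label{near}
\|\psi_k-\tfrac12x_k-\varphi_k\|\to0,\qquad\|\varphi_k\|^2\to\tfrac34 .
\end{equation}

\emph{Step 1: $\varphi_k$ is nearly linear.} Write $z_k=(z'+z'')/\sqrt2$, with $z'$ and $z''$ independent standard normal vectors. The vector $\psi'=\E[\psi_k|x_k,u_k,z']$ is a function of $\sqrt{\gamma_k}u_k+z'/\sqrt2$, and $\langle x_k,\psi'\rangle\to1/2$. Thus~\eqref{rd} applies to $\psi'$ with $\delta=2/3$. With~\eqref{near}, it gives $\|\E[\varphi_k|z']\|^2\ge3/8-o(1)$.

Let $\varphi_k^{(\ell)}$ be the Hermite component of $\varphi_k$ of degree $\ell$. We have shown that
\[
\sum_{\ell\ge1}2^{-\ell}\|\varphi_k^{(\ell)}\|^2\ge\frac12\sum_{\ell\ge1}\|\varphi_k^{(\ell)}\|^2-o(1).
\]
Hence $\|\varphi_k-\varphi_k^{(1)}\|\to0$. Write the degree-one component of $\varphi$ as $\frac{\sqrt3}2\sum_{i=1}^3T_iZ_i$, where $Z_i$ are the rows of $Z$ and $T_i$ are real-linear. In the notation of Lemma~\ref{le:ach}, $\varphi_k^{(1)}=\frac{\sqrt3}2T(e_k)z_k$. Here each $T(a)$ is a real $n\times n$ matrix.

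\emph{Step 2: $T(e_k)$ is nearly orthogonal.} Let $\Sigma$ be the covariance of $\xi=x_k-\psi_k/2$. By~\eqref{near}, $\frac1n\tr\Sigma\to3/4$. The differential entropy of $\xi$ is at least that of $x_k$ given $y_k$, so~\eqref{cap} gives $\det\Sigma\ge(3/4)^n$. The eigenvalues $\nu_i$ of $\frac43\Sigma$ therefore satisfy
\[
\frac1n\sum_i(\sqrt{\nu_i}-1)^2\le\frac1n\sum_i(\nu_i-1-\ln\nu_i)\to0 .
\]
By Cauchy--Schwarz, $\Sigma-\frac34I$ has trace norm $o(n)$. By~\eqref{near} and Step~1, so does $\Sigma-\frac9{16}I-\frac3{16}T(e_k)T(e_k)^\top$. Thus the singular values $\sigma_i$ of $T(e_k)$ satisfy
\[
\sum_i(\sigma_i-1)^2\le\sum_i|\sigma_i^2-1|=o(n).
\]
Write $A\approx B$ if $A-B$ has Frobenius norm $o(\sqrt n)$. Then each $T(e_k)$ is $\approx$ an orthogonal matrix.

\emph{Step 3: a contradiction.} Let $R$ be the real matrix of multiplication by $\jj$. Then $R^\top=-R$ and $T(\jj a)=T(a)R$. The map $T$ can be prescribed freely on a complex basis. Choose a basis among the $e_k$ and replace these three matrices by the nearby orthogonal ones. This changes each $T(a)$ only up to $\approx$ and makes its operator norm bounded. We may now multiply approximate identities.

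The matrix-valued real quadratic form $B(a)=T(a)^\top T(a)-|a|^2I$ satisfies $B(a)\approx0$ on the nine complex lines $\C e_k$. Every real quadratic form on $\C^3$ can be written as $a^HMa+\Re(a^\top Sa)$, with $M$ Hermitian and $S$ symmetric. If it vanishes on these lines, then $M=S=0$ by the two spanning properties. Hence evaluation at any point is a fixed linear combination of finitely many evaluations on the lines. It follows that $B(a)\approx0$ for every $a$.

In particular, $T_i^\top T_i\approx I$. Since $T_i$ is square, also $T_iT_i^\top\approx I$. Put $G_{il}=T_i^\top T_l$ for $i\ne l$. Polarization gives
\[
G_{il}+G_{il}^\top\approx0,\qquad G_{il}R+R^\top G_{il}^\top\approx0,
\]
and therefore $G_{il}R\approx-RG_{il}$. But $G_{13}\approx G_{12}G_{23}$, which then implies $G_{13}R\approx RG_{13}$. So $G_{13}R\approx0$. This is impossible, because $G_{13}R$ is $\approx$ an orthogonal matrix. Hence $\mse_1^\star=(1+\eta)\,9/2$ for some $\eta>0$.

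\emph{Step 4: replication.} Replace sensor $k$ by $L$ sensors with channel $g_k/\sqrt L$. The weights $1/(3L)$ and the matrix $Q=\frac{3L}4I$ give $D=9L/2$. Given a code for this network, center each codeword; the receiver can restore the means. In each group, sum the signals and sum the codewords, and divide both sums by $\sqrt L$. With the output $r/\sqrt L$, this is a privately randomized code for the nine-sensor network. It meets the power constraint, and its MSE is $1/L$ times the original one. Thus $\mse_1^\star\ge(1+\eta)\,9L/2$.\hfill$\square$

\section*{Appendix C: Proofs of Propositions~\ref{pr:beam} and~\ref{pr:power}}
Throughout, $t=\sqrt{6/(\rho K)}$, which is the value for one antenna.

\emph{Proposition~\ref{pr:beam}.} Using a single antenna gives $\E D_1\le2/(\rho t)$. For a unit vector $a$, put $\omega_k=|a^Hh_k|/\sqrt t$ and
\[
W(a)=\sum_k(1-\omega_k)_+,\qquad V(a)=\sum_k\omega_k(1-\omega_k)_+ .
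\]
Apply Lemma~\ref{le:dual} to the scalar channels $a^Hg_k$, with the weights from the proof of Theorem~\ref{th:scale} scaled to be admissible. This gives
\[
D_1\ge\min_{|a|=1}\frac{W(a)}{\max\{1,\rho tV(a)\}} .
\]
For each $a$, both $W(a)$ and $V(a)$ are sums of independent variables in $[0,1]$. By~\eqref{mom}, their means are asymptotic to $2/(\rho t)$ and $1/(\rho t)$. By Chernoff's bound, a fixed relative deviation has probability $e^{-\Omega(\sqrt K)}$. A union bound covers a $K^{-3}$-net of the sphere with at most $(3K^3)^{2N}$ points.

With probability tending to one, all $|h_k|\le K$. Both sums are then $(K^2/\sqrt t)$-Lipschitz in $a$, so the estimates extend from the net to the sphere. Hence, for each $\epsilon>0$, $D_1\ge(1-\epsilon)\,2/(\rho t)$ with probability tending to one. Since $D_1\ge0$, the claim follows.\hfill$\square$

\emph{Proposition~\ref{pr:power}.} Let $U_k=|h_k|^2$. Let $a^\star>0$ minimize~\eqref{D1}, and put $t^\star=1/(\rho a^{\star2})$. Sensor $k$ uses power $P\min\{1,t^\star/U_k\}$. Setting the derivative in~\eqref{D1} to zero gives $C(t^\star)=1$, where
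\[
C(y)=\rho\sum_k\big(\sqrt{yU_k}-U_k\big)_+
\]
is nondecreasing. Fix $\epsilon\in(0,1)$ and let $y=(1\pm\epsilon)t$. Then $\E C(y)\to(1\pm\epsilon)^2$. Each term of $C(y)$ is at most $\rho y/4$, so the variance of $C(y)$ is $O(t)$. By Chebyshev's inequality, $|t^\star/t-1|\le\epsilon$ except with probability $O(t)$.

Now $0\le\pw/(PK)\le1$, and $\E\min\{1,y/U_k\}=y\ln(1/y)+O(y)$ as $y\to0$. Therefore
\[
(1-\epsilon)\,t\ln\frac1t-O(t)\le\frac{\E[\pw]}{PK}\le(1+\epsilon)\,t\ln\frac1t+O(t).
\]
Since $\epsilon$ is arbitrary and $t\ln(1/t)\sim\sqrt{3/(2\rho K)}\,\ln K$, the proof is complete.\hfill$\square$

\end{document}
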